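\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Affine subspaces of Jarn\'ik type for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the convergence case of Jarn\'ik's theorem to hold on an affine subspace of dimension $d$ and codimension $m$, with or without monotonicity. In each case the condition is the convergence of one series of reciprocals of fractional parts. When inhomogeneous shifts are allowed, the classification holds for the Hausdorff $s$-measure for all $0<s\le d$. In the homogeneous problem it holds for $s>md/(m+1)$ and is false for every other $s$. For all $s$, we also determine the directions in which every subspace satisfies the homogeneous theorem without monotonicity.
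\end{abstract}
\maketitle

\section{Jarn\'ik type theorems on affine subspaces}\label{s1}

An \emph{approximation function} is any function $\psi:\N\to\R_{\ge0}$. For a row vector $y$, let $|y|$ be its supremum norm and $\|y\|$ its distance in this norm to the integer lattice. Given $\theta\in\R^n$, put
$$
\sS_n(\psi,\theta):=\{y\in\R^n:\|qy-\theta\|<\psi(q)\text{ for infinitely many }q\in\N\}.
$$
Let $n=d+m$ with $d,m\ge1$. After a permutation of the coordinates, a $d$-dimensional affine subspace of $\R^n$ has the form
\begin{equation}\label{eH}
\sH=\{y(x):x\in\R^d\},\qquad y(x):=(x,\beta+xA),
\end{equation}
with $A\in\R^{d\times m}$ and $\beta\in\R^m$. We write $\tA=\binom{\beta}{A}\in\R^{(d+1)\times m}$.

Fix $0<s\le d$. The convergence case of the generalized Baker--Schmidt problem asks whether
\begin{equation}\label{eJ}
S(\psi):=\sum_{q=1}^\infty\psi(q)^{m+s}q^{d-s}<\infty
\quad\Longrightarrow\quad\cH^s(\sS_n(\psi,\theta)\cap\sH)=0.
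\end{equation}
We say that $\sH$ is of \emph{Jarn\'ik type for convergence at $s$} if \eqref{eJ} holds with $\theta=0$ for all non-increasing $\psi$. It is of \emph{strong Jarn\'ik type for convergence at $s$} if this is so for all $\psi$. When $s=d$ one speaks of Khintchine type.

Huang and Liu \cite{HL} proved the strong property under the hypothesis $\omega^\times(A)<\frac{d(m+s)}{d+1-s}$, and the monotonic one under $\omega^\times(\tA)<\frac{(d+1)(m+s)}{d+1-s}$. Here $\omega^\times$ is a multiplicative exponent. For $M\in\R^{l\times m}$ it satisfies $\omega^\times(M)\ge l\,\omega(M)$, where $\omega(M)$ is the supremum of those $\omega$ for which $\|Mj^\top\|<|j|^{-\omega}$ has infinitely many solutions $j\in\Z^m$.

Huang \cite{Hu} then used the large sieve to pass to the ordinary exponent. He showed that $\sH$ is of Khintchine type for convergence if $\omega(\tA)<n$ and is not if $\omega(\tA)>n$, and that it is of strong Khintchine type for convergence if $\omega(A)<n$. He also proved Jarn\'ik type theorems under exponent conditions, some of them without monotonicity. In the negative direction, Jiang \cite{Ji} recently showed that no subspace with $A=0$ is of strong Khintchine type for convergence.

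We know of no earlier necessary and sufficient condition for any $s<d$, and our purpose is to supply such conditions. For a real matrix $M$ with $m$ columns, let
$$
\Sigma_s(M):=\sum_{j\in\Z^m\setminus\{0\}}\frac1{|j|^{m+s}\,\|Mj^\top\|^{d+1-s}},
$$
with the convention $1/0=\infty$.

\begin{thm}\label{t1}
Let $\sH$ be any subspace \eqref{eH} and let $\frac{md}{m+1}<s\le d$. Then
\begin{enumerate}[(a)]
\item $\sH$ is of strong Jarn\'ik type for convergence at $s$ if and only if $\Sigma_s(A)<\infty$;
\item $\sH$ is of Jarn\'ik type for convergence at $s$ if and only if $\Sigma_s(\tA)<\infty$.
\end{enumerate}
\end{thm}

The series $\Sigma_s(M)$ converges if $\omega(M)<\frac{m+s}{d+1-s}$ and diverges if $\omega(M)>\frac{m+s}{d+1-s}$; see \S\ref{s2}. So Theorem \ref{t1} identifies the critical exponent and also decides the critical case. Once shifts are admitted, the restriction on $s$ disappears.

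\begin{thm}\label{t2}
Let $\sH$ be any subspace \eqref{eH} and let $0<s\le d$. Then
\begin{enumerate}[(a)]
\item \eqref{eJ} holds for all $\theta$ and all $\psi$ if and only if $\Sigma_s(A)<\infty$;
\item \eqref{eJ} holds for all $\theta$ and all non-increasing $\psi$ if and only if $\Sigma_s(\tA)<\infty$.
\end{enumerate}
\end{thm}

This contains Theorems 1--3 of \cite{HL}. The hypothesis of \cite[Theorem 2]{HL} involves only the direction $A$. The next result shows that, even for $\theta=0$, our condition is the weakest possible one of this kind in the whole range of $s$.

\begin{thm}\label{t3}
Let $0<s<d$ and suppose that $\Sigma_s(A)=\infty$. Then the $\beta\in\R^m$ for which $\sH$ is of strong Jarn\'ik type for convergence at $s$ form a meagre set. This set is also Lebesgue null if
\begin{equation}\label{eD}
\inf_{j\in\Z^m\setminus\{0\}}|j|^{\frac{m+s}{d-s}}\|Aj^\top\|>0.
\end{equation}
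\end{thm}

It is observed in \cite{HL} that a generic subspace has the strong property for $s>1-d/n$. That range turns out to be exact.

\begin{cor}\label{c1}
Let $0<s\le1-d/n$. For almost every $A$ and then almost every $\beta$, the subspace $\sH$ is of Jarn\'ik type, but not of strong Jarn\'ik type, for convergence at $s$.
\end{cor}

One would naturally expect Theorem \ref{t1} to hold for all $s$. In fact both of its parts fail at every $s$ outside the stated range.

\begin{thm}\label{t4}
Let $d,m\ge1$ and $0<s\le\frac{md}{m+1}$. There is a subspace \eqref{eH} of strong Jarn\'ik type for convergence at $s$ with $\Sigma_s(A)=\Sigma_s(\tA)=\infty$.
\end{thm}

By Theorems \ref{t1}, \ref{t3} and \ref{t4}, the strong property is invariant under all translations of all subspaces precisely when $s>\frac{md}{m+1}$. For smaller $s$ we do not classify the individual subspaces in the homogeneous problem.

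The sufficiency of our conditions follows from the covering argument of \cite{HL} and a counting bound which is essentially Huang's \cite{Hu}. The new content is their necessity, together with Theorem \ref{t4}. For $s<d$, each of our necessity proofs produces a set of infinite $\cH^s$-measure.

From now on
\begin{equation}\label{etau}
\tau:=\frac{d+1-s}{m+s},\qquad\text{so that}\qquad s(1+\tau)=d+1-m\tau.
\end{equation}
Note that $m\tau<1$ if and only if $s>\frac{md}{m+1}$. Implied constants may depend on $d,m,s,\tA$, and further dependence is indicated. Cubes are parallel to the axes, $\ell(D)$ is the side of a cube $D$, and $cD$ is the concentric cube of side $c\ell(D)$. We put $I=[0,1]^d$ and $\T=\R/\Z$. The Lebesgue measure of a set $X$ is $|X|$, and $B(X,r)$ is its closed $r$-neighborhood.

\section{A sum of reciprocals of fractional parts}\label{s2}

For $M\in\R^{l\times m}$ and $T\ge1$, define
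$$
\Psi_M(T):=\max\{|j|^{-1}:j\in\Z^m\setminus\{0\},\ \|Mj^\top\|\le1/T\}.
$$
This function is non-increasing, and Dirichlet's theorem gives $T^{-l/m}\ll\Psi_M(T)\le1$. The following reformulation of our condition is proved in \S\ref{s4}.

\begin{thm}\label{t5}
The series $\Sigma_s(M)$, $S(\Psi_M)$ and $\sum_{k\ge0}2^{k(d+1-s)}\Psi_M(2^k)^{m+s}$ converge or diverge together.
\end{thm}

Since $\Psi_M(T)\ll_{M,\omega}T^{-1/\omega}$ for $\omega>\omega(M)$, these series converge if $\omega(M)<1/\tau$. If $\omega(M)>1/\tau$, the terms of $\Sigma_s(M)$ are unbounded.

Moreover $s\le m/n$ is equivalent to $\tau\ge d/m$. Hence
\begin{equation}\label{esmall}
\Sigma_s(A)=\infty\quad\text{for every }A\text{ when }s\le m/n.
\end{equation}
Almost all matrices satisfy $\omega(A)=\frac md<\frac{m+s}{d-s}$ and $\omega(\tA)=\frac m{d+1}<\frac1\tau$. Thus Corollary \ref{c1} follows from \eqref{esmall} and Theorems \ref{t2} and \ref{t3}.

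\section{Counting integer points near a subspace}\label{s3}

For $M\in\R^{l\times m}$ and $T,\delta>0$, let
$$
N_M(T,\delta):=\#\{(v,b)\in\Z^l\times\Z^m:|v|\le T,\ |vM-b|\le\delta\}.
$$
The function $N_A$ governs the rational points near $\sH$ with a fixed denominator, and $N_{\tA}$ governs those with varying denominator.

\begin{thm}\label{t6}
The following hold with constants independent of $M$.
\begin{enumerate}[(a)]
\item Every translate of the region $|v|\le KT$, $|vM-b|\le K\delta$ contains $\ll_KN_M(T,\delta)$ integer points. This remains true, uniformly, if $|v|$ is replaced by another norm both here and in the definition of $N_M$.
\item If $T\ge1$, then $N_M(T,\delta)\ll T^l\max(\delta,\Psi_M(T))^m$.
\item If $T\ge1\ge\delta$, then $N_M(T,\delta)\ge T^l\delta^m$. If in addition $\delta\le\eta\Psi_M(T/\eta)$ with $0<\eta\le1$, then $N_M(T,\delta)\gg\eta^{-1}T^l\delta^m$.
\end{enumerate}
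\end{thm}

Part (b) is a form of the upper bound in \cite{Hu}. Part (c) says that below $\Psi_M$ there are more points than the volume predicts. Our main task will be to convert this excess into Hausdorff measure, although the points may be heavily clustered.

\section{Proof of Theorems \ref{t5} and \ref{t6}}\label{s4}

The last two series in Theorem \ref{t5} are equivalent by condensation. With $\mathcal J_k=\{j\in\Z^m:\|Mj^\top\|\le2^{-k}\}$ we have
$$
\Sigma_s(M)\asymp\sum_{k\ge0}2^{k(d+1-s)}\sum_{j\in\mathcal J_k\setminus\{0\}}|j|^{-m-s}.
$$
The inner sum is finite and is at least $\Psi_M(2^k)^{m+s}$. For $k\ge1$, distinct elements of $\mathcal J_k$ are at least $1/\Psi_M(2^{k-1})$ apart, and $0\in\mathcal J_k$. As $s>0$, the inner sum is therefore $\ll\Psi_M(2^{k-1})^{m+s}$. This proves Theorem \ref{t5}.

For Theorem \ref{t6}(a), cover the region by $O_K(1)$ translates of the region with parameters $T/2,\delta/2$. By a volume argument their number can be bounded independently of the norm. The difference of two integer points in one translate is counted by $N_M(T,\delta)$.

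Let $\lambda(\Lambda)$ denote the last successive minimum of a lattice $\Lambda$ in $\R^k$. We use two standard facts; see \cite[Chapter VIII]{Ca}. First, the dual lattice has a nonzero vector of length $\ll1/\lambda(\Lambda)$ (Mahler). Second, $\Lambda$ has a fundamental domain of diameter $\ll\lambda(\Lambda)$, whence
\begin{equation}\label{elat}
\#(\Lambda\cap B(0,R))\ll\max(R,\lambda(\Lambda))^k/\operatorname{covol}\Lambda.
\end{equation}
In (b) we may assume that $\delta\ge\Psi_M(T)$. The lattice $\Lambda=\{(v/T,(b-vM)/\delta)\}$ has covolume $T^{-l}\delta^{-m}$ and dual
$$
\{(T(p+jM^\top),\delta j):p\in\Z^l,\ j\in\Z^m\}.
$$
By the definition of $\Psi_M$, all nonzero dual vectors have norm at least $1$. So $\lambda(\Lambda)\ll1$, and \eqref{elat} gives (b).

For (c), place a cube of side $\delta$ in $\T^m$ around $vM$ for each $v\in\Z^l\cap[0,T]^l$. If these cubes lie in a set of measure $\mu$, then some point belongs to at least $T^l\delta^m/\mu$ of them. Taking differences gives $N_M(T,\delta)\ge T^l\delta^m/\mu$. We can always take $\mu=1$. Under the extra hypothesis there is $j\ne0$ with $|j|\le\eta/\delta$ and $\|Mj^\top\|\le\eta/T$. The cubes then lie in $\{z:\|z\cdot j\|\le(l+m)\eta\}$, so we can take $\mu\ll\eta$. \qed

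\section{Proof of Theorem \ref{t1}}\label{s5}

We treat parts (a) and (b) of Theorems \ref{t1} and \ref{t2} together. In case (a), put $M=A$ and call every approximation function \emph{admissible}. In case (b), put $M=\tA$ and call only the non-increasing ones admissible. Note that $S(\sup_k\psi_k)\le\sum_kS(\psi_k)$, and that suprema preserve monotonicity.

\subsection{Sufficiency, for all $s$ and $\theta$}\label{s5.1}
Let $\Sigma_s(M)<\infty$ and let $\psi$ be admissible with $S(\psi)<\infty$. By Theorem \ref{t5} we may assume that $\psi\ge\Psi_M$. Write $\theta=(\theta_1,\theta_2)$ and restrict to $|x|\le R$; constants here may depend on $R$ and $\theta$. If $\|qy(x)-\theta\|<\psi(q)$ and $q$ is large, there is $(a,b)\in\Z^d\times\Z^m$ with
$$
\Big|x-\frac{a+\theta_1}q\Big|<\frac{\psi(q)}q,\qquad|a|\ll q,\qquad|q\beta+aA-b+\theta_1A-\theta_2|\ll\psi(q).
$$
We apply Theorem \ref{t6}(a),(b). In case (a) there are $\ll q^d\psi(q)^m$ pairs $(a,b)$ for each $q$. In case (b) there are $\ll2^{k(d+1)}\psi(2^k)^m$ triples $(q,a,b)$ with $2^k\le q<2^{k+1}$. In both cases the sum of $(\psi(q)/q)^s$ over all triples converges, and the Hausdorff--Cantelli lemma \cite{BD} gives \eqref{eJ}.

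\subsection{The choice of scales}\label{s5.2}
Suppose that $\Sigma_s(M)=\infty$. For $0<\eta\le1/8$ and $k\ge0$, put
\begin{equation}\label{edelta}
\delta_k=\eta\min\big(\Psi_M(2^k/\eta),2^{-k\tau}\big),\qquad r_k=2^{-k}\delta_k,\qquad w_k=2^{k(d+1-s)}\delta_k^{m+s}.
\end{equation}
Then $\delta_k$ is non-increasing and $w_k\le\eta$. By Theorem \ref{t5}, $\sum_kw_k=\infty$. All this is valid for $0<s\le d$.

For the rest of this section let $s>\frac{md}{m+1}$, so that $\kappa:=(1-m\tau)/2>0$. Put
$$
N_k=N_{\tA}(2^k,\delta_k),\qquad\mu_k=N_kr_k^s\ge w_k.
$$
Call $k$ a \emph{record} if $N_i\le2^{-(k-i)(d+\kappa)}N_k$ for all $0\le i\le k$. We shall see that at a record the rational points are spread over $I$. First we show that there are enough records.

\begin{lem}\label{l1}
The sum of $\mu_k$ over the records $k$ diverges.
\end{lem}

\begin{proof}
Given $k$, let $i$ be the last record with $i\le k$. Then $N_k\le2^{(k-i)(d+\kappa)}N_i$. We claim that
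\begin{equation}\label{edecay}
\delta_k\ll_\eta2^{-(k-i)\tau}\delta_i.
\end{equation}
This is clear if $\delta_i=\eta2^{-i\tau}$. Otherwise $\delta_i/\eta=\Psi_M(2^i/\eta)\ge\Psi_{\tA}(2^i/\eta)$, and Theorem \ref{t6}(b) gives $N_i\le N_{\tA}(2^i/\eta,\delta_i/\eta)\ll_\eta2^{i(d+1)}\delta_i^m$. Hence
$$
2^{k(d+1)}\delta_k^m\le N_k\ll_\eta2^{(k-i)(d+\kappa)}2^{i(d+1)}\delta_i^m.
$$
Since $1-\kappa\ge m\tau$, this proves \eqref{edecay}.

By \eqref{etau} we have $s(1+\tau)=d+2\kappa$, so $\mu_k\ll_\eta2^{-\kappa(k-i)}\mu_i$. Thus the divergent series $\sum_k\mu_k$ is bounded by a constant times its part over the records.
\end{proof}

Let $X_k$ be the set of points $a/q\in I$ with $1\le q\le2^{k+1}$, $a\in\Z^d$ and $\|q\beta+aA\|\le2\delta_k$. Let $F_k$ be the set of $q$ that occur in such pairs $(q,a)$. Define $\psi_k=C\delta_k\mathbf 1_{F_k}$ in case (a) and $\psi_k=C\delta_k\mathbf 1_{[1,2^{k+1}]}$ in case (b), where $C=3+2d|A|$. Then
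\begin{equation}\label{eincl}
x\in B(X_k,r_k)\quad\Longrightarrow\quad\|qy(x)\|<\psi_k(q)\text{ for some }q.
\end{equation}

\begin{lem}\label{l2}
We have $S(\psi_k)\ll\eta\min(1,\mu_k)$. If $k$ is a sufficiently large record and $p\ge1$, then
$$
\big|I\setminus B\big(X_k,8pN_k^{-1/d}\big)\big|\ll p^{-\kappa}.
$$
The constants are independent of $\eta$.
\end{lem}

\begin{proof}
In both cases $S(\psi_k)\ll w_k\le\eta$. In case (b), Theorem \ref{t6}(c) gives $w_k\ll\eta\mu_k$. In case (a), choose one triple $(q,a,b)$ for each $q\in F_k$, and add to $(a,b)$ all the points counted by $N_A(2^k,\delta_k)$. This shows that
$$
\#F_k\cdot N_A(2^k,\delta_k)\le N_{\tA}(3\cdot2^k,3\delta_k)\ll N_k.
$$
By Theorem \ref{t6}(c), $\#F_k\ll\eta N_k2^{-kd}\delta_k^{-m}$. So again $S(\psi_k)\ll\eta\mu_k$.

A record satisfies $N_k\ge2^{k(d+\kappa)}$, so $\Delta:=8\cdot2^kN_k^{-1/d}<1$ when $k$ is large. Let $x\in I$. For the $N_k$ triples $(q,a,b)$ counted by $N_k$, the points $qx-a$ lie in a cube of side $4\cdot2^k$. Two of them are within $\Delta$ of each other. Their difference is a nonzero triple with
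$$
0\le q\le2^{k+1},\qquad|qx-a|\le\Delta,\qquad|q\beta+aA-b|\le2\delta_k.
$$
As $\Delta<1$ and $2\delta_k<1$, we have $q\ge1$ and $a/q\in X_k$.

If $q>2^k/p$, then $|x-a/q|\le8pN_k^{-1/d}$. Otherwise $2^{i-1}<q\le2^i$ for some $i\le k$ with $2^i<2^{k+1}/p$. For each such $i$ there are at most $N_{\tA}(2^i,2\delta_k)\ll N_i$ triples, and the corresponding $x$ have measure
$$
\ll N_i(\Delta/2^i)^d\ll2^{-\kappa(k-i)}.
$$
Summing over $i$ completes the proof.
\end{proof}

\subsection{Necessity}
The next lemma is a version of the ubiquity principle of Beresnevich, Dickinson and Velani \cite{BDV}.

\begin{lem}\label{l3}
Let $X_k\subset I$ be finite sets, and let $r_k,\rho_k>0$ satisfy $r_{k+1}\le r_k/2$ and $\rho_k\to0$. Suppose that $|I\setminus B(X_k,\rho_k)|\to0$ and $\sum_kr_k^s\rho_k^{-d}=\infty$. Then $\cH^s(I\cap\limsup B(X_k,r_k))=\cH^s(I)$.
\end{lem}

\begin{proof}
Put $u_k=r_k^{s/d}$. By the mass transference principle \cite[Theorem 3]{BV}, it is enough to show that $\limsup B(X_k,u_k)$ has full Lebesgue measure in $I$. This is obvious if $u_k>\rho_k$ infinitely often, so assume that $\lambda_k:=(u_k/\rho_k)^d\le1$.

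Fix a cube $D\subset I$. Let $Y_k$ be a maximal $3\rho_k$-separated subset of $X_k\cap\frac12D$, and let $E_k=B(Y_k,u_k)$. For large $k$ we have $\#Y_k\asymp|D|\rho_k^{-d}$, $E_k\subset D$ and $|E_k|\asymp|D|\lambda_k$. For $k'>k$,
$$
|E_k\cap E_{k'}|\ll\#Y_k\big(1+(u_k/\rho_{k'})^d\big)u_{k'}^d\ll|D|\lambda_k\big(2^{-s(k'-k)}+\lambda_{k'}\big).
$$
Since $\sum\lambda_k=\infty$, the divergence Borel--Cantelli lemma gives $|\limsup E_k|\gg|D|$, uniformly in $D$. The Lebesgue density theorem finishes the proof.
\end{proof}

For $p=1,2,\dots$ in turn, apply \S\ref{s5.2} with $\eta=p^{-d-2}/8$, and put $\rho_k=8pN_k^{-1/d}$. By Lemma \ref{l1} we can choose a finite set $K_p$ of records which is minimal subject to $\sum_{k\in K_p}\mu_k\ge p^d$. We take these records larger than all those chosen earlier, and so large that Lemma \ref{l2} applies, that $\rho_k<1/p$, and that $r_k$ is at most half of every earlier radius. Then
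$$
\sum_{k\in K_p}r_k^s\rho_k^{-d}\ge8^{-d},\qquad\sum_{k\in K_p}S(\psi_k)\ll\eta(p^d+1)\ll p^{-2}.
$$
Let $k$ run through $\bigcup_pK_p$ and put $\psi=\sup_k\psi_k$. This function is admissible and $S(\psi)<\infty$.

By Lemmas \ref{l2} and \ref{l3}, the set of $x\in I$ lying in infinitely many $B(X_k,r_k)$ has measure $\cH^s(I)>0$. Since $\max_q\psi_k(q)\to0$, the denominators given by \eqref{eincl} for such an $x$ are unbounded unless $x$ is rational. So $y(x)\in\sS_n(\psi,0)$ with countably many exceptions, and \eqref{eJ} fails. \qed

\section{Proof of Theorem \ref{t2}}\label{s6}

In view of \S\ref{s5}, we may assume that $s<d$ and $\Sigma_s(M)=\infty$. The relevant points need no longer be spread over $I$, so we replace ubiquity by energy estimates.

\subsection{Three lemmas}
For $E\subset\R^d$, let $\cC(E)$ be the infimum of $\sum_i\ell(D_i)^s$ over the countable families of cubes covering almost all of $E$. For a measure $\nu$, let
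$$
\cE(\nu)=\iint|x-x'|^{-s}\,d\nu(x)\,d\nu(x').
$$
If $\nu\neq0$ is finite, absolutely continuous and carried by $E$, then
\begin{equation}\label{eenergy}
\cC(E)\ge\nu(E)^2/\cE(\nu).
\end{equation}
Indeed, replace the $D_i$ by disjoint subsets $D_i'$ with the same union. Then $\sum_i\nu(D_i')^2\ell(D_i)^{-s}\le\cE(\nu)$, and \eqref{eenergy} follows from the Cauchy--Schwarz inequality.

Define the open set
$$
U_\theta(\psi):=\{x\in\R^d:\|qy(x)-\theta\|<\psi(q)\text{ for some }q\}.
$$
Given $c>0$, let $G(D,\ve)$ be the set of $\theta\in\T^n$ for which some finitely supported admissible $\psi$ satisfies
$$
S(\psi)<\ve\qquad\text{and}\qquad\cC(U_\theta(\psi)\cap D)\ge c\,\ell(D)^s.
$$
This set is open, since we may multiply $\psi$ by a number slightly greater than $1$.

The first lemma is a variant of Falconer's large intersection principle \cite{Fa}. For related criteria, see Persson \cite{Pe}, He \cite{He}, and Daviaud's essential content \cite[\S10.2]{AD}.

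\begin{lem}\label{l4}
Suppose that, for some $c>0$, we have $\theta\in G(D,\ve)$ for all dyadic cubes $D\subset I$ and all $\ve>0$. Then $\cH^s(\sS_n(\psi,\theta)\cap\sH)=\infty$ for some admissible $\psi$ with $S(\psi)<\infty$.
\end{lem}

\begin{proof}
Taking suprema over $D$, we find admissible $\psi_k$ with $S(\psi_k)\le2^{-k}$ such that $U_k=U_\theta(\psi_k)$ satisfies $\cC(U_k\cap D)\ge c\,\ell(D)^s$ for all dyadic $D\subset I$. Put $\psi=\sup_k\psi_k$ and $E=I\cap\bigcap_kU_k$. The $\psi_k$ tend to zero uniformly. Hence every $x\in E$ has $y(x)\in\sS_n(\psi,\theta)$, apart from the countably many $x$ with $\|qy(x)-\theta\|=0$ for some $q$.

Suppose that $\cH^s(E)<\infty$. As $s<d$, we can cover $E$ by open cubes $D_i$ of sides $\ell_i$ with $\sum\ell_i^s<\infty$ and $\sum\ell_i^d<1$. The compact set $K=I\setminus\bigcup D_i$ has positive measure. Let $K'\subset K$ be the support of Lebesgue measure on $K$, and let $\sigma$ be the finite measure with mass $\ell_i^s$ at the center of each $D_i$.

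Almost every $x\in K$ lies in no $\overline{D_i}$, lies in only finitely many $3D_i$, and satisfies $\sigma(B(x,r))\ll_xr^d$. Let $D\subset I$ be a small dyadic cube containing such an $x$. Every $D_i$ that meets $D$ has $\ell_i\le\ell(D)$, so
$$
\sum_{D_i\cap D\neq\emptyset}\ell_i^s\le\sigma(B(x,2\ell(D)))<c\,\ell(D)^s.
$$
Therefore $|U_k\cap D\cap K|>0$. It follows that $U_k\cap K'$ is open and dense in $K'$ for every $k$. By Baire's theorem $E$ meets $K'$, which is a contradiction.
\end{proof}

\begin{lem}\label{l5}
Let $\nu$ be a random absolutely continuous measure on a cube $D$, with $0<\E\nu(D)<\infty$ and $\E\,\cE(\nu)\le K(\E\nu(D))^2\ell(D)^{-s}$. Then, with probability at least $1/(8K)$, every set $E$ carrying $\nu$ has $\cC(E)\ge\ell(D)^s/(32K^2)$.
\end{lem}

\begin{proof}
Normalize so that $\E\nu(D)=1$. Since $\nu(D)^2\le\ell(D)^s\cE(\nu)$, the Paley--Zygmund inequality gives $\nu(D)\ge1/2$ with probability at least $1/(4K)$. The event $\cE(\nu)>8K^2\ell(D)^{-s}$ has probability at most $1/(8K)$. Now use \eqref{eenergy}.
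\end{proof}

\begin{lem}\label{l6}
Let $M'\in\R^{l\times m}$ with $l\in\{d,d+1\}$, put $\gamma=\frac{l-s}{m+s}$, and suppose that $T^\gamma\Psi_{M'}(T)$ is unbounded. Let $|\cdot|_*$ be a norm on $\R^l$. For every small $\eta>0$ there is $Q\in\N$ such that, with $\delta=\eta Q^{-\gamma}$, the set
$$
Z=\{v\in\Z^l:|v|_*\le Q,\ \|vM'\|\le\delta\}
$$
satisfies
$$
\#Z\ge(Q/\delta)^s,\qquad\sum_{0\ne v\in Z-Z}\delta^s|v|_*^{-s}\ll1.
$$
The implied constant is independent of $\eta$ and of the norm. As $\eta\to0$, we have $Q\to\infty$ and $\sum_{0\ne v\in Z-Z}\delta^s|v|_*^{-d}\to0$.
\end{lem}

\begin{proof}
Let $n_k$ be the size of $Z$ when $Q=2^k$, and put $\lambda_k=n_k(\eta2^{-k(1+\gamma)})^s$. For small $\eta$ we have $\lambda_0<1$. For every $\eta'\in(0,1]$ there is $k$ with $\eta2^{-k\gamma}\le\eta'\Psi_{M'}(2^k/\eta')$. Theorem \ref{t6}(a),(c) then gives $\lambda_k\gg\eta^{m+s}/\eta'$, with a constant depending on the norm. So $\lambda_k$ is unbounded.

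Take $Q=2^k$ for the first $k$ with $\lambda_k\ge1$. For $0\le i<k$, Theorem \ref{t6}(a) gives
$$
\#\{v\in Z-Z:|v|_*\le2^{i+2}\}\ll n_i<(2^i/\delta)^s2^{-(k-i)\gamma s}.
$$
Summing dyadically bounds the contribution of $|v|_*>1$ to the first sum.

For any fixed $R$, the terms with $|v|_*\le R$ contribute $o(1)$ to either sum as $\eta\to0$. The terms with $|v|_*>R\ge1$ contribute $O(R^{s-d})$ to the second sum. Finally, $\#Z\ge\eta^{-s}$ forces $Q\to\infty$.
\end{proof}

Fix a dyadic cube $D\subset I$ with center $x_0$ and side $\ell$. For $v=(h,a)\in\Z\times\Z^d$, put
$$
L_v(x)=a-hx,\qquad|v|_D=\max(\ell|h|,|L_v(x_0)|).
$$
If $v\ne0$ and $x$ is uniformly distributed in $D$, then
\begin{equation}\label{eproj}
\mathbb P(|L_v(x)|\le t)\ll(t/|v|_D)^d\quad(t>0),\qquad\text{and so}\qquad\E|L_v(x)|^{-s}\ll|v|_D^{-s}.
\end{equation}
This is clear if $\ell|h|\ge|v|_D/2$. Otherwise $|L_v|\ge|v|_D/2$ throughout $D$.

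\subsection{The case where $T^\tau\Psi_{\tA}(T)$ is unbounded}
We project a set of integer points radially from a random center, in the spirit of Kaufman's proof of the projection theorem \cite{Ka}. The center will determine $\theta$.

Let $\Theta\subset\T^n$ be the closure of the image of the homomorphism
$$
\pi:\Z\times\R^d\to\T^n,\qquad\pi(q,u)=(u,q\beta+uA).
$$
By Baire's theorem and Lemma \ref{l4}, it suffices to show that $G(D,\ve)$ meets every nonempty relatively open set $O\subset\Theta$, with $c$ independent of $D,\ve,O$. By compactness there is a finite set $F\subset\Z\times\R^d$ containing $0$ such that the sets $O-\pi(f)$, $f\in F$, cover $\Theta$.

Apply Lemma \ref{l6} to $\tA$ and $|\cdot|_D$, with $\eta$ small in terms of $D,F,\ve$. Put $q_*=\lceil100Q/\ell\rceil$ and $u_*=q_*\xi$, where $\xi$ is uniformly distributed in $\frac12D$. For $f=(q_1,u_1)\in F$ and $v=(h,a)\in Z$, let
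$$
q_v^f=q_*+q_1+h,\qquad x_v^f=\frac{u_*+u_1+a}{q_v^f}.
$$
Then $q_*/2\le q_v^f\le2q_*$, the point $x_v^f$ is uniformly distributed in a subcube of $\frac23D$ of side $\gg\ell$, and $|x_v^f-x_v^0|\ll_F1/q_*$.

Given $\xi$, let $f$ be the first element of $F$ with $\theta:=\pi((q_*,u_*)+f)\in O$, and write $q_v,x_v$ for $q_v^f,x_v^f$. Modulo $\Z^n$ we have
$$
q_v\,y(x_v+e)-\theta\equiv(q_ve,\ v\tA+q_veA)\qquad(e\in\R^d).
$$
Hence the cubes $B(x_v,\delta/q_*)$ lie in $U_\theta(\psi)\cap D$, where $\psi=C\delta\mathbf 1_{[1,2q_*]}$ and $C=3+2d|A|$. This $\psi$ is non-increasing and $S(\psi)\ll_D\eta^{m+s}$, so $S(\psi)<\ve$.

Let $\nu$ be the average over $v\in Z$ of the normalized Lebesgue measures on these cubes. Since $q_v(x_v-x_{v'})=L_{v-v'}(x_{v'})$,
$$
\cE(\nu)\ll\frac{q_*^s}{(\#Z)^2}\Big(\#Z\,\delta^{-s}+\sum_{v\ne v'}|L_{v-v'}(x_{v'})|^{-s}\Big).
$$
Write $L=L_{v-v'}$. There is $C_F\ge1$, depending only on $F$, with $|L(x_{v'})-L(x_{v'}^0)|\le C_F$. Therefore
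$$
|L(x_{v'})|^{-s}\le2^s|L(x_{v'}^0)|^{-s}+\sum_{f\in F}|L(x_{v'}^f)|^{-s}\,\mathbf 1\big[|L(x_{v'}^f)|\le C_F\big].
$$
By \eqref{eproj}, the right side has expectation $O(|v-v'|_D^{-s})+O_F(|v-v'|_D^{-d})$. Each difference $v-v'$ occurs at most $\#Z$ times. For small $\eta$, Lemma \ref{l6} thus gives
$$
\E\,\cE(\nu)\ll(q_*/\delta)^s/\#Z\ll\ell^{-s},
$$
with a constant independent of $D$ and $F$. By \eqref{eenergy}, some value of $\xi$ yields $\theta\in O\cap G(D,\ve)$, as required.

\subsection{The case where $\Psi_{\tA}(T)\ll T^{-\tau}$}\label{s6.3}
Here we use the parameters \eqref{edelta} and take $\theta$ uniformly distributed in $\T^n$.

We first record a consequence of \eqref{edelta} which does not depend on the present case. There is $j_k\ne0$ with $|j_k|\le\eta/\delta_k$ and $\|Mj_k^\top\|\le\eta2^{-k}$. Let $\chi_k=(-p,j_k)\in\Z^n$, where $p$ is an integer vector nearest to $j_kA^\top$. Then $|\chi_k|\delta_k\ll\eta$ and $|(x,xA)\cdot\chi_k|\ll\eta2^{-k}|x|$. So for $z\in\R^n$, $1\le q\le2^k$ and $|x|\le2$,
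\begin{equation}\label{erare}
\|z+q(x,xA)\|<\delta_k\quad\Longrightarrow\quad\|z\cdot\chi_k\|\ll\eta.
\end{equation}

Let $W_0$ be large in terms of $D$. Choose a finite set $\mathcal K$ of integers $k\ge1$ with $2^k\ell\ge1$ such that $W:=\sum_{k\in\mathcal K}w_k\in[W_0,W_0+1]$. Let $\nu$ be the measure on $D$ with density
$$
\sum_{k\in\mathcal K}r_k^{s-d}\sum_{2^{k-1}<q\le2^k}\mathbf 1\big[\|qy(x)-\theta\|<\delta_k\big].
$$
Then $\E\nu(D)=2^{n-1}\ell^dW$.

Call $(k,q)$ \emph{active} if its term is not identically zero on $D$. Let $\psi_\theta$ be the supremum, over the active pairs, of $\delta_k\mathbf 1_{\{q\}}$ in case (a) and of $\delta_k\mathbf 1_{[1,2^k]}$ in case (b). Then $U_\theta(\psi_\theta)\cap D$ carries $\nu$. By \eqref{erare}, an active pair has $\|q\beta\cdot j_k-\theta\cdot\chi_k\|\ll\eta$, an event of probability $O(\eta)$. In case (b) we also have $\|q\beta\cdot j_k\|\le\eta$. So in that case the probability that a given $k$ occurs in any active pair is $O(\eta)$. In both cases
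\begin{equation}\label{ecost}
\E\,S(\psi_\theta)\ll\eta W.
\end{equation}

We now estimate the contribution to $\E\,\cE(\nu)$ of two indices $k\le k'$. Write $Q=2^k$, $Q'=2^{k'}$ and $\delta=\delta_k$. The conditions $\|qy(x)-\theta\|<\delta$ and $\|q'y(x')-\theta\|<\delta_{k'}$ hold together with probability at most $(2\delta_{k'})^n$. They are compatible only if some $v=(h,a)$ with $h=q'-q$ satisfies
$$
\|v\tA\|\ll\delta,\qquad|q(x'-x)-L_v(x')|<2\delta.
$$
In particular $|L_v(x')|\le2Q\ell$. For fixed $q,v,x'$, the integral of $|x-x'|^{-s}$ over these $x$ is $\ll r_k^dQ^s\max(\delta,|L_v(x')|)^{-s}$. Summing over $q$, we find that the contribution of $k,k'$ is
\begin{equation}\label{epair}
\ll w_{k'}\frac Q{Q'}\sum_{\substack{|h|\le Q'\\ \|v\tA\|\ll\delta}}\int_D\min\big(1,\delta^s|L_v(x')|^{-s}\big)\mathbf 1\big[|L_v(x')|\le2Q\ell\big]\,dx'.
\end{equation}

The nonzero terms with $|h|\le Q$ have $|v|\le3Q$. For $v\ne0$ the integral is $\ll(\delta/|v|)^s$, by \eqref{eproj} applied to $I$. Since $\delta\le Q^{-\tau}$, Theorem \ref{t6} and \eqref{etau} show that $O(T^{s(1+\tau)})$ of these vectors have $|v|\le T$, for $1\le T\le3Q$. So this part of the sum is $\ll1+\delta^sQ^{s\tau}\ll1$.

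Next let $H/2<|h|\le H$, where $H$ is a power of $2$ with $Q<H\le Q'$. The integral is $\ll\delta^sH^{-d}(Q\ell)^{d-s}$, and it vanishes unless $|a-hx_0|\ll H\ell$. Such $v$ lie in $O(1/\ell)$ cubes of side $H\ell$. By Theorem \ref{t6}, their number is
$$
\ll H^{d+1}\ell^d\big(\delta^m+(H\ell)^{-m\tau}\big).
$$
As $\delta^sQ^{d+1-s}\le Q^{m\tau}$, it follows that \eqref{epair} is
$$
\ll w_{k'}\frac Q{Q'}+w_{k'}\sum_{H}\frac H{Q'}\Big(\ell^{2d-s}w_k+O_D\big((Q/H)^{m\tau}\big)\Big).
$$
Summing over $k\le k'$ gives
$$
\E\,\cE(\nu)\ll\ell^{2d-s}W^2+O_D(W)\ll\ell^{2d-s}W^2,
$$
for a choice of $W_0$ which is independent of $\eta$.

Now take $\eta$ small and combine Lemma \ref{l5} with \eqref{ecost}. For a suitable $c$ we obtain $|G(D,\ve)|\gg1$, uniformly in $D$ and $\ve$. So $G(D):=\bigcap_\ve G(D,\ve)$ has positive measure. Replacing $\psi(q)$ by $2\psi(\lceil q/2\rceil)$ shows that $\theta\in G(D)$ implies $2\theta\in G(D)$. The doubling map on $\T^n$ is ergodic, so $G(D)$ has full measure. Thus almost every $\theta$ satisfies the hypothesis of Lemma \ref{l4}. \qed

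\section{Proof of Theorem \ref{t3}}\label{s7}

In this section $M=A$, and constants depend only on $A$ and $s$. Put $\iota(x)=(x,xA)$, $D_0=[-2,2]^d$ and $\gamma=\frac{d-s}{m+s}$. Let $G_\ve$ be the open set of $z\in\R^n$ for which some finitely supported $\psi$ with $S(\psi)<\ve$ satisfies
$$
\cC\big(\{x\in D_0:\|q(z+\iota(x))\|<\psi(q)\text{ for some }q\}\big)\ge c.
$$

\begin{lem}\label{l7}
For a suitable $c>0$, all the sets $G_\ve$ are nonempty. If $\Psi_A(T)\ll T^{-\gamma}$, then $|G_\ve\cap[0,1]^n|\gg1$ uniformly in $\ve$.
\end{lem}

\begin{proof}
Suppose first that $T^\gamma\Psi_A(T)$ is unbounded. Apply Lemma \ref{l6} to $A$ with the supremum norm. Take $z=0$ and $\psi=C\delta\mathbf 1_{\{Q\}}$, so that $S(\psi)\ll\eta^{m+s}$. The set in question contains the cubes $B(a/Q,\delta/Q)$ for $a\in Z$. The average of their normalized Lebesgue measures has energy
$$
\ll\frac{(Q/\delta)^s}{\#Z}\Big(1+\sum_{0\ne v\in Z-Z}\delta^s|v|^{-s}\Big)\ll1.
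$$
By \eqref{eenergy}, $0\in G_\ve$ for all $\ve$.

Suppose now that $\Psi_A(T)\ll T^{-\gamma}$. With $\delta_k$ as in \eqref{edelta} and $2^{k-1}<q\le2^k$, put
$$
\psi_0(q)=\delta_k,\qquad\rho_q=\psi_0(q)/q,\qquad u_q=q^n\rho_q^{m+s}\le1.
$$
Since $\sum_{q\le X}\sum_{e\mid q}e^{-1}<2X$, at least half of the integers in each dyadic block satisfy $\sum_{e\mid q}e^{-1}\le8$. As $\sum w_k=\infty$, there is a finite set $F$ of such integers with $1\le\sum_{q\in F}u_q\le2$.

Let $z$ be uniformly distributed in $\T^n$, and let $\nu$ be the measure on $D_0$ with density
$$
\sum_{q\in F}\rho_q^{s-d}\,\mathbf 1\big[\|q(z+\iota(x))\|<\psi_0(q)\big].
$$
Then $\E\nu(D_0)\asymp1$. Let $\psi_z$ be the restriction of $\psi_0$ to those $q\in F$ whose term is not identically zero. By \eqref{erare}, such a $q$ has $\|qz\cdot\chi_k\|\ll\eta$, so $\E\,S(\psi_z)\ll\eta$. In view of Lemma \ref{l5}, it remains to prove that $\E\,\cE(\nu)\ll1$ uniformly in $\eta$.

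We count overlaps as Gallagher does in \cite{Ga}. Let $q\le q'$ be in $F$, and put $g=\gcd(q,q')$, $L=qq'/g$ and $\delta=L\rho_q$. Every element of $L^{-1}\Z^n$ has $g^n$ representations as $p'/q'-p/q$ with $p\in\Z^n\cap[0,q)^n$ and $p'\in\Z^n$. Also $\rho_{q'}\le\rho_q$. So the contribution of $q,q'$ to $\E\,\cE(\nu)$ is
\begin{equation}\label{egal}
\ll(\rho_q\rho_{q'})^{s-d}\rho_{q'}^ng^n\int_{|x|\le4}|x|^{-s}\,\#\{(a,b)\in\Z^n:|L\iota(x)-(a,b)|<2\delta\}\,dx.
\end{equation}
The points $(a,b)$ that occur have $|a|\le5L$ and $|aA-b|\ll\delta$. Each contributes $\ll L^{s-d}\delta^d\max(\delta,|a|)^{-s}$ to the integral. Hence the integral is
$$
\ll L^{s-d}\delta^d\sum_{\substack{T=2^i\delta\le10L\\ i\ge0}}N_A(T,\delta)T^{-s}.
$$
If $T<1$, then $N_A(T,\delta)=1$. If $T\ge1$, Theorem \ref{t6}(b) bounds the summand by $O(T^{s\gamma})$ when $T^\gamma<1/\delta$, and by $O(T^{d-s}\delta^m)$ otherwise. The sum is therefore $\ll\delta^{-s}+L^{d-s}\delta^m$, and the integral is $\ll\rho_q^{d-s}+(L\rho_q)^n$. Thus \eqref{egal} is
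$$
\ll(g/q')^nu_{q'}+u_qu_{q'}.
$$
Since $n\ge2$, we have $\sum_{q\le q'}(g/q')^n\le\sum_{e\mid q'}e^{-1}\le8$. Summing over $q$ and $q'$ gives $\E\,\cE(\nu)\ll1$.
\end{proof}

For $N\in\N$, replace $\psi$ by the function $Nq\mapsto N\psi(q)$ supported on $N\N$. This multiplies $S(\psi)$ by $N^n$, and shows that
$$
G_{\ve/N^n}+N^{-1}\Z^n\subset G_\ve.
$$
So every $G_\ve$ is dense, and $G=\bigcap_\ve G_\ve$ is residual and invariant under rational translations. Under \eqref{eD} we have $\Psi_A(T)\ll T^{-\gamma}$. Then $G$ has positive measure, and hence full measure.

The set $G^*=\bigcap_NN^{-1}G$ is likewise residual, and has full measure under \eqref{eD}. By the Kuratowski--Ulam theorem, the set $\{x:y(x)\in G^*\}$ is dense in $\R^d$ for a residual set of $\beta$. Under \eqref{eD}, Fubini's theorem gives the same for almost all $\beta$.

Fix such a $\beta$ and a dyadic cube $D\subset I$. Choose $x_1\in\frac12D$ with $y(x_1)\in G^*$, and put $N=8/\ell(D)$. Then $Ny(x_1)\in G$. For $x\in D_0$ we have $x_1+x/N\in D$ and
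$$
q\big(Ny(x_1)+\iota(x)\big)=Nq\,y(x_1+x/N).
$$
Replacing $\psi$ by $Nq\mapsto\psi(q)$ multiplies $S(\psi)$ by the fixed factor $N^{d-s}$. Hence $0\in G(D,\ve)$ for all $\ve$, with the constant $8^{-s}c$. Lemma \ref{l4} with $\theta=0$ completes the proof. \qed

\section{Proof of Theorem \ref{t4}}\label{s8}

We take $\beta=0$, so that $\Sigma_s(\tA)=\Sigma_s(A)$. We shall arrange that the excess rational points lie near a sequence of hyperplanes, chosen so that no $x\ne0$ is close to infinitely many of them. Following Dani \cite{Da}, define on $\R^d\times\R^m$
$$
g_t(u,v)=(e^{-mt}u,e^{dt}v),\qquad h_E(u,v)=(u,v-uE),\qquad\Lambda_t=g_th_A\Z^n,
$$
where $E\in\R^{d\times m}$. Note that $g_th_E=h_{e^{nt}E}\,g_t$.

\subsection{A reduction}\label{s8.1}
Let $S(\psi)<\infty$ and restrict to $|x|\le R$. Constants in the covering argument may depend on $R$. For $q$ with $\psi(q)>0$, define $t=t(q)$ and $\rho=\rho(q)$ by
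$$
e^{nt}=q/\psi(q),\qquad\rho=e^{-mt}q=e^{dt}\psi(q).
$$
Then $t(q)\to\infty$. If $\|qy(x)\|<\psi(q)$, there is $(a,b)\in\Z^n$ with
\begin{equation}\label{eshort}
|x-a/q|<e^{-nt},\qquad|g_th_A(a,b)|\ll\rho.
\end{equation}
Fix a small $c>0$, and call $q$ \emph{exceptional} if $\rho<c\lambda(\Lambda_t)$. For any other $q$, \eqref{elat} allows $O_c(\rho^n)$ pairs $(a,b)$, and $\rho^ne^{-nst}=\psi(q)^{m+s}q^{d-s}$. By the Hausdorff--Cantelli lemma, only the exceptional $q$ need be considered.

If $s\le m/n$, take $A$ badly approximable. Then all successive minima of $\Lambda_t$ are $\asymp1$ for $t\ge0$. For exceptional $q$, \eqref{eshort} forces $a=0$, so only $x=0$ can occur infinitely often. Together with \eqref{esmall}, this proves the theorem in this range.

We may now assume that $m/n<s\le\frac{md}{m+1}$. In particular $d\ge2$ and $m\tau\ge1$.

\subsection{Two lemmas on unimodular lattices}

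\begin{lem}\label{l8}
There is a compact set $K_0$ of unimodular lattices with the following property. For every Euclidean unit vector $\xi\in\R^d$ and every $L\ge1$, there are a lattice $\Gamma$ and $L'\ge L$ such that
\begin{enumerate}[(i)]
\item $\Gamma$ and $g_{L'}\Gamma$ lie in $K_0$;
\item for $0\le t\le L'$, every vector of $g_t\Gamma$ not orthogonal to $(\xi,0)$ has length $\gg\lambda(g_t\Gamma)$;
\item for $0\le t\le L$, we have $\lambda(g_t\Gamma)\gg e^{m(d-1)t/(m+1)}$.
\end{enumerate}
The constants depend only on $d$ and $m$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_d,f_1,\dots,f_m$ be the standard basis. Rotations of $\R^d$ commute with $g_t$, so we may assume that $\xi=e_d$. Put $r=\min(d-1,m)$. Let $V$ have the basis $e_i+f_i$ $(i\le r)$, $e_i$ $(r<i\le d-1)$, and let $V'$ have the basis $e_d,f_1,\dots,f_m$. The images of the first basis under $g_t$ are pairwise orthogonal. So are the projections to $(g_tV)^\perp$ of the images of the second.

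On the nonzero integers of a totally real number field, the product of the conjugates is at least $1$ in absolute value. By Minkowski's second theorem, every image of the corresponding lattice under an invertible diagonal matrix has all its successive minima comparable. Fix such fields of degrees $d-1$ and $m+1$. Using the above bases, place their lattices in $V$ and $V'$, scaled to have covolumes $\ve$ and $1/\ve$ in these coordinates. Their sum $\Gamma_0$ is unimodular.

The lattice $g_t(\Gamma_0\cap V)$ has covolume
$$
\Delta(t)=\ve\,(e^{-2mt}+e^{2dt})^{r/2}e^{-m(d-1-r)t},
$$
and its minima are $\asymp\Delta(t)^{1/(d-1)}$. The minima of the projection of $g_t\Gamma_0$ to $(g_tV)^\perp$ are $\asymp\Delta(t)^{-1/(m+1)}$. So when $\Delta(t)\le1$ we have $\lambda(g_t\Gamma_0)\asymp\Delta(t)^{-1/(m+1)}$, and all lattice vectors outside $g_tV$ have length $\gg\lambda(g_t\Gamma_0)$. Note that $g_tV\perp e_d$.

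The function $\log\Delta$ is convex, and it tends to infinity in both directions because $rn>m(d-1)>0$. For small $\ve$, the set where $\Delta\le1$ is thus an interval $[t_-,t_+]$ with $t_-\le-L$ and $t_+\ge0$. Take $\Gamma=g_{t_-}\Gamma_0$ and $L'=t_+-t_-$. We have already proved (ii). Mahler's compactness criterion gives (i). Finally, (iii) holds because $\Delta(t_-+t)\asymp e^{-m(d-1)t}$ for $0\le t\le L$.
\end{proof}

Let $P\subset\mathrm{SL}_n(\R)$ be the stabilizer of $\R^d\times\{0\}$. Conjugation by $g_t$ multiplies the off-diagonal block of $p\in P$ by $e^{-nt}$. Hence $|g_tpg_{-t}-1|\le|p-1|$ for $t\ge0$. The next lemma is the usual shadowing consequence of mixing.

\begin{lem}\label{l9}
Let $K$ be a compact set of unimodular lattices and let $\ve>0$. There is $T\ge1$ such that, for all $\Gamma,\Gamma'\in K$, we have $g_Th_E\Gamma=p\Gamma'$ for some $E$ and $p\in P$ with $|E|\le1$ and $|p-1|\le\ve$.
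\end{lem}

\begin{proof}
The flow $g_t$ is mixing on the space of unimodular lattices, by Moore's theorem \cite{BM}. Cover $K$ by finitely many small open sets. For some $T\ge1$ and all $\Gamma,\Gamma'\in K$, we then have $g_T\gamma\Gamma=\gamma'\Gamma'$ with $\gamma,\gamma'$ in a prescribed neighborhood of the identity. Factor
$$
\gamma=p_1h_{E_1},\qquad(g_Tp_1^{-1}g_{-T})\gamma'=h_{E_2}p,
$$
with $p_1,p\in P$ and all factors near the identity. Then $E=E_1-e^{-nT}E_2$ has the required property.
\end{proof}

\subsection{The construction}
Let $K$ be a compact set containing $\Z^n$ and all $\gamma\Gamma$ with $\Gamma\in K_0$, $\gamma\in\mathrm{SL}_n(\R)$ and $|\gamma-1|\le1$. Let $T_k$ be given by Lemma \ref{l9} with $\ve=k^{-d}$. Let $\xi_k$ be the unit vector in the direction of $(1,k^{-1},\dots,k^{1-d})$.

Start from $A_1=0$ and $t_1=0$. Suppose that $g_{t_k}h_{A_k}\Z^n\in K$, and put $t_k'=t_k+T_k$. Take $\Gamma_k,L_k'$ from Lemma \ref{l8} for $\xi_k$ and a large $L_k$, to be specified below. Lemma \ref{l9} gives $A_{k+1}$ and $p_k\in P$ with
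$$
|A_{k+1}-A_k|\le e^{-nt_k},\qquad|p_k-1|\le k^{-d},\qquad g_{t_k'}h_{A_{k+1}}\Z^n=p_k\Gamma_k.
$$
With $t_{k+1}=t_k'+L_k'$ we have $g_{t_{k+1}}h_{A_{k+1}}\Z^n\in K$, so the induction continues.

Let $A=\lim A_k$. Then $|A-A_k|\le2e^{-nt_k}$. For $t_k'\le t\le t_{k+1}$ it follows that
\begin{equation}\label{eshadow}
\Lambda_t=\gamma_t\,g_{t-t_k'}\Gamma_k,\qquad\gamma_t=h_{e^{nt}(A-A_{k+1})}\,g_{t-t_k'}\,p_k\,g_{t_k'-t},
\end{equation}
where $\gamma_t$ lies in a compact subset of $\mathrm{SL}_n(\R)$ depending only on $n$. Likewise $\lambda(\Lambda_{t_k})\ll1$, so $\lambda(\Lambda_t)\ll e^{dT_k}$ for $t_k\le t\le t_k'$.

\emph{Divergence of the series.} Let $t_k'\le t\le t_k'+L_k$. By \eqref{eshadow} and Lemma \ref{l8}(iii), $\lambda(\Lambda_t)\gg_ke^{m(d-1)t/(m+1)}$. In this paragraph the subscript $k$ means dependence on $t_k'$, but not on $L_k$ or later choices. The dual of $\Lambda_t$ consists of the vectors $(e^{mt}(p+jA^\top),e^{-dt}j)$ with $(p,j)\in\Z^n$. So there is $(p,j)\ne0$ with
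$$
|j|\ll_ke^{nt/(m+1)},\qquad|p+jA^\top|\ll_ke^{-mnt/(m+1)}.
$$
Here $j\ne0$ once $t$ is large in terms of $t_k'$. Thus $\Psi_A(2^i)\gg_k2^{-i/m}$ for a number of integers $i$ which tends to infinity with $L_k$. Since $m\tau\ge1$, each of them has $2^{i(d+1-s)}\Psi_A(2^i)^{m+s}\gg_k1$. We take $L_k$ so large that these terms add up to at least $k$. Then $\Sigma_s(A)=\infty$ by Theorem \ref{t5}.

\emph{Exceptional $q$ with $t_k\le t(q)\le t_k'$.} These satisfy $q=\rho e^{mt}\ll e^{nT_k+mt_k}$. By \eqref{elat}, each admits $O(e^{ndT_k})$ pairs $(a,b)$ in \eqref{eshort}. The sum of the $s$-th powers of the corresponding radii is
$$
\ll\exp\big(n(d+1)T_k-(ns-m)t_k\big).
$$
Now $ns>m$, $t_k\ge L_{k-1}$, and $T_k$ was fixed in advance. We take $L_{k-1}$ so large that this exponential is at most $2^{-k}$. By the Hausdorff--Cantelli lemma, these $q$ may also be discarded.

\emph{Exceptional $q$ with $t_k'\le t(q)\le t_{k+1}$.} Let $(a,b)$ be as in \eqref{eshort}, and write $g_{t_k'}h_{A_{k+1}}(a,b)=p_k\zeta$ with $\zeta\in\Gamma_k$. By \eqref{eshadow},
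$$
|g_{t-t_k'}\zeta|\ll\rho\ll c\,\lambda(g_{t-t_k'}\Gamma_k).
$$
If $c$ is small enough, Lemma \ref{l8}(ii) forces $\zeta\perp(\xi_k,0)$. Since $t\ge t_k'$, we also have
$$
|\zeta|\ll|g_{t_k'}h_A(a,b)|\ll\max\big(e^{-mt_k'}q,\,e^{dt_k'}\psi(q)\big)=e^{-mt_k'}q.
$$
The $\R^d$-component of $p_k\zeta$ is $e^{-mt_k'}a$. Hence
$$
|a\cdot\xi_k|=e^{mt_k'}|(p_k\zeta-\zeta)\cdot(\xi_k,0)|\ll k^{-d}q.
$$
As $t\ge k$, \eqref{eshort} now gives
$$
|x_1+k^{-1}x_2+\dots+k^{1-d}x_d|\ll k^{-d}.
$$
Only finitely many $q$ belong to each $k$, and the last inequality holds for infinitely many $k$ only when $x=0$. Since $R$ was arbitrary, $\cH^s(\sS_n(\psi,0)\cap\sH)=0$. \qed

\end{document}
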